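\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Regular spherical tetrahedra and orthants]
{Regular spherical tetrahedra and orthants have the least surface area
among simplices of the same volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isoperimetric problem for tetrahedra in $\Sp^3$: for every volume,
the regular tetrahedron is the only minimizer of the surface area. In every
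dimension we prove the same for the right-angled regular simplex. The latter
result comes from a new sharp inequality between a Gaussian distribution
function and its gradient, which also contains the comparison behind the Weak
Simplex Conjecture. Finally, we determine all possible facet areas of simplices
in $\Sp^n$ and of tetrahedra in $\Hy^3$. This settles, for these spaces, a
problem of Abrosimov, Makai, Mednykh, Nikonorov and Rote.

\vspace{2mm}\noindent
Keywords and phrases: simplices, isoperimetric problem, facet areas, spherical
and hyperbolic spaces, Gaussian measure.
\end{abstract}

\maketitle

\section{Preliminaries}

In Euclidean space, the relation between the facet areas of a simplex and its
volume is classical. The second half of the next theorem goes back to Lagrange
and Borchardt. For its history see \cite[Theorems D and E]{AMMNR}.

\begin{known}
Let $n\ge3$. Positive numbers $S_1,\dots,S_{n+1}$ are the facet areas of a
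simplex in $\R^n$ exactly when each is less than the sum of the others. In that
case one of these simplices, unique up to congruence, has the largest volume,
and it is orthocentric.
\end{known}

If only the total surface area is prescribed, Steiner symmetrization shows that
the regular simplex has the largest volume. In a curved space the symmetral of a
simplex is in general not a simplex. L.~Fejes T\'oth settled the case of $\Hy^3$
in 1963.

\begin{known}[\cite{FT63}]
Among the tetrahedra in $\Hy^3$ with a given surface area, the regular one has
the largest volume.
\end{known}

For $\Sp^3$, the best result that we know of is local. Akopyan and Karasev
obtained it while bounding the smallest solid angle of a simplex in $\R^4$.

\begin{known}[{\cite[Section 4]{AK}}]
Among the tetrahedra in $\Sp^3$ with a given volume, the regular one is a local
minimizer of the surface area.
\end{known}

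More is known when a radius is prescribed instead of the surface area.
B\"or\"oczky \cite{Bo} proved that the regular simplex is the largest one in a
spherical ball; see \cite{BL} for related problems. That it is the smallest one
around a ball follows from the recent work of Mulgund \cite{Mu2} and of Jin, Li,
Tan and Wang \cite{JLTW}. These papers were preceded by the following comparison,
with which Mulgund proved the Weak Simplex Conjecture and the Simplex Mean Width
Conjecture.

\begin{known}[{\cite[Theorem 2.1]{Mu1}}]\label{mulgund}
Let $(X_1,\dots,X_m)$ be a centred Gaussian vector with unit variances and
covariance matrix $G$. If $G-\one\one^T/m$ is positive semidefinite, then
$\PP(\max_kX_k\le t)\ge\Phi(t)^m$ for all real $t$.
\end{known}

Another Gaussian inequality that is sharp for independent coordinates, involving
projections of the facets of a simplicial cone, is used by Ivanov \cite{Iv}.

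Abrosimov, Makai, Mednykh, Nikonorov and Rote took up the existence part of
Theorem A in curved spaces. They proved the following.

\begin{known}[{\cite[Propositions 4 and 5, Theorems 3 and 4]{AMMNR}}]
\label{ammnr}
\begin{enumerate}
\item[\rm(i)] For a simplex in $\Sp^n$, every facet area is less than the sum of
the others, and the surface area is less than the volume of $\Sp^{n-1}$. Positive
numbers obeying these conditions can be realized if degenerate simplices are
admitted.
\item[\rm(ii)] Let $0<S_1\le S_2\le S_3\le S_4<\min\{\pi/2,\,S_1+S_2+S_3\}$.
Suppose that $S_4\ge S_2+S_3$ or that
$\tan(S_1/2)>(1-\cos S_4)/(2\sqrt{\cos S_4})$. Then both $\Hy^3$ and $\Sp^3$
contain a tetrahedron with these facet areas.
\end{enumerate}
\end{known}

They also showed that in $\Hy^3$ the obvious necessary conditions do not suffice,
and they left the exact criterion open \cite[Proposition 3 and Remark 3]{AMMNR}.

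\subsection*{Notations.}
All simplices are compact and non-degenerate. Thus a simplex in
$\Sp^n\subset\R^m$, where $m=n+1$, is a set
$$
T=\{y\in\Sp^n\mid \ip{y}{\nu_k}\ge0,\ 1\le k\le m\}
$$
with linearly independent unit vectors $\nu_k$. The facet in $\nu_k^\perp$ has
area $S_k$, and $p_k$ is the opposite vertex. We write $V(T)$ for the volume,
$S(T)=\sum S_k$ for the surface area, and $r(T)$ for the radius of the ball in
$T$ that touches all facets. An \emph{orthant} is a simplex whose dihedral angles
are all $\pi/2$. The volume of $\Sp^n$ is $\sigma_n$, and $\one=(1,\dots,1)^T$.
The standard normal density and distribution function are $\varphi$ and $\Phi$.

\section{New Results}

\subsection{Spherical Space}

Our first theorem is the spherical counterpart of Theorem~B.

\begin{theorem}\label{tetra}
Let $T$ be a tetrahedron in $\Sp^3$, and let $T^*$ be a regular tetrahedron of
the same volume. Then $S(T)\ge S(T^*)$, with equality only if $T$ is regular.
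\end{theorem}

In higher dimensions we have the following.

\begin{theorem}\label{orthant}
Let $n\ge2$, and let $T^*\subset\Sp^n$ be a regular simplex with dihedral angle
$\alpha$. Let $T\subset\Sp^n$ be a simplex of the same volume that is not
congruent to $T^*$.
\begin{enumerate}
\item[\rm(i)] If $T^*$ is an orthant, then $S(T)>S(T^*)$.
\item[\rm(ii)] If $\alpha>\pi/2$, then $S(T)>S(T^*)$ provided that
$\sin^2r(T)>|\cos\alpha|$.
\end{enumerate}
\end{theorem}

\begin{remark}
In (ii) we have $\sin^2r(T^*)=|\cos\alpha|+(1-|\cos\alpha|)/(n+1)$. So the
proviso describes an explicit neighbourhood of $T^*$. We expect the regular
simplex to be optimal for all volumes in all dimensions. For $n\ge4$, however, we
prove this without a restriction on $T$ only in case (i).
\end{remark}

Next we show that degenerate simplices are not needed in Theorem~\ref{ammnr}(i).

\begin{theorem}\label{exsph}
Let $n\ge2$ and $0<S_1\le\dots\le S_{n+1}$. A simplex in $\Sp^n$ with these facet
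areas exists if and only if
$$
S_{n+1}<S_1+\dots+S_n\quad\text{and}\quad S_1+\dots+S_{n+1}<\sigma_{n-1}.
$$
\end{theorem}

\subsection{Hyperbolic Space}

A hyperbolic triangle has area less than $\pi$. Apart from this, the facet areas
of a tetrahedron are subject to a single inequality.

\begin{theorem}\label{exhyp}
Let $0<S_1\le S_2\le S_3\le S_4<\pi$. Put $t_k=\tan(S_k/2)$ and
$e=\max\{0,\,t_4-t_2-t_3\}$. A tetrahedron in $\Hy^3$ with these facet areas
exists if and only if
\begin{equation}\label{hypcond}
\cos\frac{S_1}2<\cos\frac{S_2}2\cos\frac{S_3}2\cos\frac{S_4}2
\left(1+\frac{t_2^2+t_3^2+t_4^2-e^2}2\right).
\end{equation}
\end{theorem}

\begin{remark}
For $t_4\ge t_2+t_3$, condition \eqref{hypcond} says that $S_1>|S_2+S_3-S_4|$.
Otherwise it is not linear. For instance, if $S_2=S_3=S_4=s$, the infimum of
$S_1$ is asymptotic to $\sqrt3\,s^2/4$ as $s\to0$.
\end{remark}

\subsection{Gaussian Space}

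The function $\lambda=\varphi/\Phi$ is a decreasing bijection from $\R$ to
$(0,\infty)$. We define $\xi\colon(0,\infty)\to\R$ by
$$
\xi(\lambda(z))=\log\Phi(z)-z\lambda(z)/2 .
$$
Theorem~\ref{orthant} will be derived from the following inequality.

\begin{theorem}\label{gauss}
Let $X=(X_1,\dots,X_m)$ be a centred Gaussian vector with unit variances and
non-singular covariance matrix $G$. Let $F(x)=\PP(X_1\le x_1,\dots,X_m\le x_m)$
and $\theta_k=\partial_k\log F$. Then, for all $x\in\R^m$,
\begin{equation}\label{main}
\log F(x)\ \ge\ \sum_{k=1}^m\Bigl(\xi(\theta_k(x))+\frac{x_k\theta_k(x)}2\Bigr).
\end{equation}
For $G=I$ this is an identity. For $G\ne I$ the inequality is strict everywhere,
and
\begin{equation}\label{mono}
t\longmapsto\frac{\Phi(t)^2}{\varphi(t)^2}\,
\log\frac{\PP(\max_kX_k\le t)}{\Phi(t)^m}
\end{equation}
is strictly increasing on $\R$.
\end{theorem}

Hence the distribution function of such a maximum crosses $\Phi^m$ at most once,
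and only from below. Theorem~\ref{mulgund} is a consequence, see
Remark~\ref{wsc}.

\section{Tools for the spherical case: Gaussian measure of cones}

Let $T\subset\Sp^n$ be a simplex, $K\subset\R^m$ the cone over it, and $G$ the
Gram matrix of $\nu_1,\dots,\nu_m$. The off-diagonal entries of $G$ are the
negatives of the cosines of the dihedral angles. Every positive definite matrix
with unit diagonal arises in this way. So the dihedral angles are coordinates on
the space of congruence classes of simplices.

Take a standard Gaussian vector $Z$ in $\R^m$, with density $\varphi_m$. The
variables $X_k=-\ip Z{\nu_k}$ have covariance matrix $G$. Let $F$ be their
distribution function. Subscripts on $F$ denote partial derivatives. If
$\beta\in\R^m$ and $w$ is the vector with $\ip w{\nu_k}=\beta_k$, then
\begin{equation}\label{shift}
F(t\beta)=\int_K\varphi_m(z-tw)\,dz .
\end{equation}
Since Gaussian measure is rotation invariant,
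\begin{equation}\label{dict}
F(0)=\frac{V(T)}{\sigma_n},\qquad F_k(0)=\frac{S_k}{\sqrt{2\pi}\,\sigma_{n-1}} .
\end{equation}
For $\beta=\one$, the point $w/|w|$ is equidistant from the facets, and
\begin{equation}\label{inr}
1/\sin^2r(T)=|w|^2=\one^TG^{-1}\one .
\end{equation}

The first formula of the next lemma is Schl\"afli's.

\begin{lemma}\label{variation}
Let $n=3$, fix $\beta\in\R^4$, and let $w$ be as above. If the edge $[p_i,p_j]$
has length $\ell$ and dihedral angle $\alpha$, then
$$
\frac{\partial V}{\partial\alpha}=\frac\ell2,\qquad
\frac{\partial}{\partial\alpha}\sum_k\beta_kS_k=\ip w{p_i+p_j}\tan\frac\ell2 .
$$
\end{lemma}

\begin{proof}
Let $k,l$ be the other two indices, so that $G_{kl}=-\cos\alpha$. By Plackett's
identity \cite{Pl}, the derivative of $F$ with respect to the correlation
$G_{kl}$ is $F_{kl}$. Let $W$ be the plane sector spanned by $p_i$ and $p_j$. Then
$$
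\frac{\partial}{\partial\alpha}F(t\beta)=\sin\alpha\cdot F_{kl}(t\beta)
=\int_W\varphi_4(z-tw)\,dz .
$$
The integral of the position vector over the edge is $(p_i+p_j)\tan(\ell/2)$. In
polar coordinates we therefore find that, at $t=0$, the right side has the value
$\ell/(4\pi^2)$ and the $t$-derivative
$\sqrt{\pi/2}\,\ip w{p_i+p_j}\tan(\ell/2)/(4\pi^2)$. Now use \eqref{dict} with
$\sigma_3=2\pi^2$ and $\sigma_2=4\pi$.
\end{proof}

We also need the classical isoperimetric theorem for spherical polygons.

\begin{known}[see \cite{FT64}]\label{square}
Among the convex polygons in $\Sp^2$ with at most four sides and a given area in
$(0,2\pi)$, the regular quadrangle has the least perimeter.
\end{known}

Digons may be included here, since their perimeter is $2\pi$.

\section{Proofs for the Gaussian case}

We show that the deficit in \eqref{main}, multiplied by $F$, decreases in the
mean along a diffusion. This scheme is known from proofs of the Gaussian
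isoperimetric and noise stability inequalities, see Bakry and Ledoux \cite{BaL}
and Eldan \cite{El}. Here the required sign comes from comparing each coordinate
with a truncated normal variable.

For $z\in\R$, let $Y_z$ be a random variable with density
$q_z(s)=\varphi(z-s)/\Phi(z)$ on $[0,\infty)$. Let $u=u(z)>0$ be its mean and
$v=v(z)>0$ its variance. Direct calculation gives
\begin{equation}\label{trunc}
q_z(0)=\lambda,\quad u=z+\lambda,\quad u^2+v=1+zu,\quad
\lambda'=-\lambda u,\quad u'=v .
\end{equation}

\begin{lemma}\label{xi}
The function $\xi$ is negative and convex. For $\theta=\lambda(z)$ we have
$$
\xi'(\theta)=-\frac z2-\frac1{2u}=-\frac{u^2+v}{2u},\qquad
\theta\,\xi''(\theta)=\frac1{2u}\Bigl(1-\frac v{u^2}\Bigr).
$$
\end{lemma}

\begin{proof}
The formulas follow from \eqref{trunc}. They show that $\xi$ decreases, and
$\xi(0+)=0$. For convexity we need $v<u^2$. Conditioned on $Y_z>s$, where $s>0$,
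the variable $Y_z-s$ is distributed as $Y_{z-s}$. Its mean is $u(z-s)<u(z)$. Hence
$$
u^2+v=2\int_0^\infty\E\max\{Y_z-s,0\}\,ds<2u\int_0^\infty\PP(Y_z>s)\,ds=2u^2 .
$$
\end{proof}

Let $X$, $F$ and $\theta=(\theta_1,\dots,\theta_m)^T$ be as in
Theorem~\ref{gauss}, and put
$$
y_k=x_k+(G\theta)_k .
$$

\begin{lemma}\label{mean}
Fix $x$ and $k$, and define $z$ by $\lambda(z)=\theta_k(x)$. Then
$0<y_k\le u(z)$. If $y_k=u(z)$, then $G_{jk}=0$ for all $j\ne k$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the event that $X_j\le x_j$ for all $j$. Gaussian integration by
parts gives $\E(X_k\mid\Omega)=-(G\theta)_k$. So $y_k$ is the mean of $x_k-X_k$
conditioned on $\Omega$. This variable has the density
$q(s)=\varphi(x_k-s)g(s)/F(x)$ on $[0,\infty)$, where
$$
g(s)=\PP\bigl(X_j-G_{jk}X_k\le x_j-G_{jk}(x_k-s)\text{ for all }j\ne k\bigr).
$$
Translates of a convex set have log-concave Gaussian measure \cite{Pr}. Hence $g$
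is log-concave, and so is $q/q_z$. Moreover, $q(0)=\theta_k=q_z(0)$. Thus the set
where $q\ge q_z$ is an interval starting at $0$. Both functions have integral
$1$. If $q\ne q_z$, that interval therefore has a finite end $s_0$, and
$$
y_k-u(z)=\int_0^\infty(s-s_0)\bigl(q(s)-q_z(s)\bigr)\,ds<0 .
$$
If $q=q_z$, then $\log g$ is affine on $[0,\infty)$. Since $g$ is real analytic
and bounded on $\R$, it is then a positive constant. But if some $G_{jk}$ with
$j\ne k$ is non-zero, $g$ tends to $0$ at one end of $\R$.
\end{proof}

\subsection{Proof of Theorem~\ref{gauss}}
For $G=I$ we have $\theta_k=\lambda(x_k)$, and \eqref{main} is an identity by the
definition of $\xi$. In general, put
$$
U_0=F\log F-\frac12\sum_kx_kF_k,\qquad U=U_0-\sum_kF\,\xi(\theta_k).
$$
Inequality \eqref{main} says that $U\ge0$.

{\bf 1.} Consider the operator
$$
L=\sum_{i,j}G_{ij}\partial_i\partial_j+\sum_ix_i\partial_i .
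$$
We claim that $LU\le0$. The quotient $F_k(x)/\varphi(x_k)$ depends only on the
numbers $x_j-G_{jk}x_k$. These do not change when $x$ moves along the $k$-th
column of $G$. Therefore
\begin{equation}\label{row}
\sum_jG_{kj}F_{kj}=-x_kF_k .
\end{equation}
Summing over $k$ we get $LF=0$, and by differentiation $LF_k=-F_k$. It follows,
using \eqref{row} once more, that $L(F\log F)=F\,\theta^TG\theta$ and
$L(x_kF_k)=-2x_kF_k$. Hence
$$
LU_0=F\,\theta^TG\theta+\sum_kx_kF_k=\sum_kF_ky_k .
$$
The chain rule, applied to $F\xi(F_k/F)$ as a function of $F$ and $F_k$, gives
$$
L\bigl(F\xi(\theta_k)\bigr)
=-F_k\xi'(\theta_k)+F\xi''(\theta_k)\,(\nabla\theta_k)^TG\,\nabla\theta_k .
$$
By \eqref{row}, the $k$-th entry of $G\nabla\theta_k$ is $-\theta_ky_k$. Since
$G_{kk}=1$, the Cauchy--Schwarz inequality yields
$(\nabla\theta_k)^TG\,\nabla\theta_k\ge\theta_k^2y_k^2$. Let $u_k,v_k$ be the
values of $u,v$ at $\lambda^{-1}(\theta_k)$. By Lemma~\ref{xi},
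\begin{equation}\label{LU}
\begin{split}
LU&\le\sum_kF_k\bigl(y_k+\xi'(\theta_k)-\theta_k\xi''(\theta_k)y_k^2\bigr)\\
&=-\sum_k\frac{F_k}{2u_k}
\Bigl((u_k-y_k)^2+v_k\Bigl(1-\frac{y_k^2}{u_k^2}\Bigr)\Bigr).
\end{split}
\end{equation}
Lemma~\ref{mean} shows that every summand in the last line is non-negative. This
proves the claim.

{\bf 2.} Let $B_s$ be a standard Brownian motion in $\R^m$. The diffusion with
generator $L$ that starts at $x$ is
$$
R_s=e^s\Bigl(x+\sqrt2\,G^{1/2}\int_0^se^{-\tau}\,dB_\tau\Bigr).
$$
The expression in parentheses converges almost surely to a vector distributed as
$x+X$. So, almost surely, each coordinate of $R_s$ tends to $\infty$ or to
$-\infty$, and $F(R_s)$ tends to $0$ or to $1$. Since $0\le F_k\le\varphi(x_k)$,
the function $U_0$ is bounded, and $U_0(R_s)\to0$ almost surely.

We have $U\ge U_0$, because $\xi<0$. By It\^o's formula and part {\bf 1},
$U(R_s)$ is a local supermartingale. Being bounded below, it is a
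supermartingale. Thus
$$
U(x)\ge\E\,U(R_s)\ge\E\,U_0(R_s)\longrightarrow0\qquad(s\to\infty),
$$
which proves \eqref{main}.

{\bf 3.} Suppose that $U(x)=0$. Then $U$ has a minimum at $x$, so $LU(x)\ge0$. By
\eqref{LU} we get $y_k=u_k$ for all $k$, and Lemma~\ref{mean} gives $G=I$.

Now let $G\ne I$, and put $d(t)=\log F(t\one)-m\log\Phi(t)$. Then
$d'(t)=\sum_k(\theta_k(t\one)-\lambda(t))$. The convex function $\xi$ lies above
its tangent at $\lambda(t)$. By Lemma~\ref{xi}, this means that
$$
\xi(\theta_k)+\frac{t\theta_k}2\ge\log\Phi(t)-\frac{\theta_k-\lambda(t)}{2u(t)} .
$$
So the strict form of \eqref{main} gives $d'+2ud>0$. The function \eqref{mono} is
$d/\lambda^2$, and its derivative is $(d'+2ud)/\lambda^2$. \qed

\begin{remark}\label{wsc}
To deduce Theorem~\ref{mulgund} for $m\ge2$, we may assume that
$G-\one\one^T/m$ is positive definite. Indeed, we can move $G$ slightly towards
$(I+\one\one^T)/2$ and pass to the limit afterwards. Then $|w|^2<m$ in
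\eqref{inr}. By \eqref{shift}, $\log F(t\one)\ge-t^2|w|^2/2-O(|t|)$ as
$t\to-\infty$. Hence \eqref{mono} is positive near $-\infty$, and therefore
everywhere.
\end{remark}

\section{Proofs for the spherical case}

\subsection{Proof of Theorem~\ref{tetra}}
We show that a minimizer exists, and that any two of its faces are mirror images
of each other. Two adjacent facets of an extremal simplex are also compared in
\cite{JLTW}, there by the Borell--Brascamp--Lieb inequality. Our comparison rests
on a lemma about spherical triangles.

For $|\ell|<2\pi$ let
$$
h(\ell)=\ell\cot\frac\ell2=2-\frac{\ell^2}6-\frac{\ell^4}{360}-\cdots,\qquad
\kappa(\ell)=-h'(\ell)=\frac{\ell-\sin\ell}{1-\cos\ell}.
$$
All terms of the series after the first have negative coefficients. Hence, on
$(0,\pi)$, the function $h$ is concave and decreases from $2$ to $0$, while
$\kappa(\ell)$ and $\kappa(\ell)/\sin\ell$ are positive and increasing. Also
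$\kappa(\ell)<\ell/2$ there, since this is equivalent to $h(\ell)<2$.

Call a vector $P$ \emph{adapted} to a spherical triangle or tetrahedron if
$\ip P{p+p'}=h(\ell)$ for every edge $[p,p']$, where $\ell$ is the length of that
edge. A triangle in $\Sp^2$ has exactly one adapted vector in $\R^3$.

\begin{lemma}\label{triangle}
Let $P$ be adapted to a triangle in $\Sp^2$. Let $a,b$ be the lengths of the
sides at the vertex $p$, and $e_a,e_b$ the unit tangent vectors of these sides,
pointing away from $p$. If $P=cp+xe_a+ye_b$, then
$$
\frac x{\kappa(a)}+\frac y{\kappa(b)}>1 .
$$
\end{lemma}

\begin{proof}
Let $d$ be the third side. Put $A=\cot(a/2)$, $B=\cot(b/2)$ and
$C=\ip{e_a}{e_b}\in(-1,1)$. We have $2c=h(a)+h(b)-h(d)$. The other end of the
side $a$ is $p\cos a+e_a\sin a$, and its scalar product with $P$ is $h(a)-c$. The
same holds for $b$. This gives
\begin{equation}\label{feet}
2(x+Cy)=a+(h(d)-h(b))A,\qquad 2(Cx+y)=b+(h(d)-h(a))B .
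\end{equation}

For fixed $a$ and $b$ we have $\cos d=\cos a\cos b+C\sin a\sin b$. The derivative
of $h(d)$ with respect to $\cos d$ is $\kappa(d)/\sin d$. So $h(d)$ is a concave
function of $C\in[-1,1]$. At $C=1$ it equals $h(a-b)$. At $C=-1$ it equals
$h(a+b)$ if $a+b\le\pi$; otherwise it is positive, while $h(a+b)<0$. Therefore
$$
h(d)=M+NC+\Delta\quad\text{with}\quad\Delta\ge0,
$$
where
\begin{align*}
M&=\frac{h(a-b)+h(a+b)}2=\frac{a\sin a-b\sin b}{\cos b-\cos a},\\
N&=\frac{h(a-b)-h(a+b)}2=\frac{a\sin b-b\sin a}{\cos b-\cos a}>0 .
\end{align*}
(For $a=b$, such quotients are understood as limits.) We have
$$
a+(M-h(b))A=NB,\qquad b+(M-h(a))B=NA,
$$
as one sees by writing $h(a)=aA$, $h(b)=bB$ and comparing the coefficients of $a$
and of $b$. With these identities, the solution of \eqref{feet} is
$$
2x=NB+\Delta\,\frac{A-CB}{1-C^2},\qquad 2y=NA+\Delta\,\frac{B-CA}{1-C^2}.
$$
Both $\cot(\ell/2)$ and $1/\kappa(\ell)$ decrease, so
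$$
\frac{A-CB}{\kappa(a)}+\frac{B-CA}{\kappa(b)}
\ge(A-B)\Bigl(\frac1{\kappa(a)}-\frac1{\kappa(b)}\Bigr)\ge0 .
$$
Thus we may drop the terms with $\Delta$. From $\kappa(\ell)<\ell/2$ we obtain
\begin{align*}
\frac x{\kappa(a)}+\frac y{\kappa(b)}
&>N\Bigl(\frac Ba+\frac Ab\Bigr)
=\Bigl(\frac{\sin b}b-\frac{\sin a}a\Bigr)\frac{h(a)+h(b)}{\cos b-\cos a}\\
&=1+\frac{\sin a\sin b}{ab\,(\cos b-\cos a)}
\Bigl(\frac{a^2}{1-\cos a}-\frac{b^2}{1-\cos b}\Bigr).
\end{align*}
This is at least $1$, because $\ell^2/(1-\cos\ell)$ increases on $(0,\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tetra}]
{\bf 1.} Let $V_0=V(T)$, so that $0<V_0<\pi^2$. For the moment we admit all
intersections of four closed hemispheres, even if their normals are linearly
dependent. The volume is a continuous function of the four normals. So is the
surface area, as long as the volume is positive. Indeed, by Crofton's formula it
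is proportional to the measure of the set of great circles that meet the body. By
compactness, the surface area attains its minimum among these bodies of volume
$V_0$.

{\bf 2.} We show that every minimizer is a tetrahedron. If the normals are
dependent, the body is the suspension of a convex polygon in $\Sp^2$ with at most
four sides. Its volume is $\pi/2$ times the area of the polygon, and its surface
area is twice the perimeter. By Theorem~\ref{square}, it is enough to find a
tetrahedron that is better than the suspension of the regular quadrangle.

For $0<g<1$ and small $\eps\ge0$, let $G$ be the circulant matrix with first row
$(1,\,g,\,2g-1+\eps,\,g)$. It has the eigenvalue $4g+\eps$ on $\one$, the
eigenvalue $\eps$ on $(1,-1,1,-1)^T$, and the double eigenvalue $2-2g-\eps$. Let
$V(g,\eps)$ and $S(g,\eps)$ belong to the body whose normals have the Gram matrix
$G$.

For $\eps=0$ this body is the suspension of the regular quadrangle with angle
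$\gamma=\arccos(-g)\in(\pi/2,\pi)$. The quadrangle has area $4\gamma-2\pi$, and
its side $a$ satisfies $\cos(a/2)\sin(\gamma/2)=1/\sqrt2$. So $V(g,0)$ and
$S(g,0)$ have positive derivatives in $g$. Define $g_0$ by $V(g_0,0)=V_0$. Then
there is a $\delta>0$ such that
\begin{equation}\label{slope}
S(g_0,0)-S(g,0)>\delta\,\bigl(V_0-V(g,0)\bigr)>0
\end{equation}
for all $g<g_0$ near $g_0$.

For $\eps>0$ the body is a tetrahedron. Its vertices are the normalized vectors
of the basis dual to the normals, and that basis has the Gram matrix $G^{-1}$. As
$\eps\to0$, we have $(G^{-1})_{kl}=(-1)^{k+l}/(4\eps)+O(1)$, uniformly for $g$
near $g_0$. Hence the lengths of $[p_1,p_3]$ and $[p_2,p_4]$ tend to $0$. For the
vector $w$ that belongs to $\beta=\one$ we get
$$
\ip w{p_k}=\frac{(G^{-1}\one)_k}{\sqrt{(G^{-1})_{kk}}}=O(\sqrt\eps).
$$
When $\eps$ grows, the dihedral angles at these two edges grow, and the other
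four stay fixed. So Lemma~\ref{variation} provides an $\eps_0>0$ such that
$\partial_\eps V>0$ and $\partial_\eps S\le\delta\,\partial_\eps V$ for
$0<\eps\le\eps_0$ and all $g$ near $g_0$. Choose $g<g_0$ so close to $g_0$ that
$V(g,\eps_0)>V_0$. Then $V(g,\eps)=V_0$ for some $\eps\in(0,\eps_0)$, and by
\eqref{slope},
$$
S(g,\eps)\le S(g,0)+\delta\,\bigl(V_0-V(g,0)\bigr)<S(g_0,0).
$$

{\bf 3.} Consider any minimizing tetrahedron, with edge lengths $\ell_{ij}$, and
let $w$ again belong to $\beta=\one$. By Lemma~\ref{variation} and the Lagrange
multiplier rule, there is a number $\Lambda$ with
$$
\ip w{p_i+p_j}=\Lambda\,h(\ell_{ij})\qquad(i\ne j).
$$
We claim that $\Lambda>0$. We have $w=\sum q_kp_k$ with
$q_k=1/\ip{p_k}{\nu_k}>0$. So one of the numbers $\ip w{p_k}$ is positive, say
the first. If $\Lambda\le0$, then $\ip w{p_k}\le-\ip w{p_1}$ for $k\ge2$. This
leads to the contradiction
$$
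|w|^2=\sum_kq_k\ip w{p_k}\le\ip w{p_1}(q_1-q_2-q_3-q_4)<\ip w{p_1}^2 .
$$
Thus $w/\Lambda$ is adapted to the tetrahedron. With $c_k=\ip w{p_k}/\Lambda$ we
have $h(\ell_{ij})=c_i+c_j$.

{\bf 4.} It remains to show that the $c_k$ are equal. Suppose that $c_1<c_2$. For
$c\in[c_1,c_2]$ define $a(c),b(c)\in(0,\pi)$ by
$$
h(a)=c+c_3,\qquad h(b)=c+c_4 .
$$
The sum $a+b$ is monotone in $c$. So is the difference $a-b$, because the inverse
function of $h$ is concave. The inequalities
$$
|a-b|<\ell_{34}<a+b<2\pi-\ell_{34}
$$
hold at $c_1$ and at $c_2$, and hence on the whole interval.

Place a copy of the edge $[p_3,p_4]$ in $\Sp^2$, and let $\nu\in\R^3$ be a unit
vector orthogonal to it. There is a unique point $p(c)\in\Sp^2$ with
$\ip{p(c)}\nu>0$ at the distances $a(c)$ from $p_3$ and $b(c)$ from $p_4$. It
depends smoothly on $c$. The vector $P(c)$ adapted to the triangle $p(c)p_3p_4$
has the scalar products $c$, $c_3$, $c_4$ with the vertices. The last two are
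constant, so $P'(c)=H'(c)\nu$, where $H(c)=\ip{P(c)}\nu$.

In the notation of Lemma~\ref{triangle}, we have $\ip{p'}{e_a}=-a'=1/\kappa(a)$
and $\ip{p'}{e_b}=1/\kappa(b)$. Differentiating $\ip Pp=c$, we find
$$
1=H'\,\ip\nu p+\frac x{\kappa(a)}+\frac y{\kappa(b)} .
$$
Lemma~\ref{triangle} gives $H'<0$. Hence $H(c_1)>H(c_2)$.

For $c=c_1$, our triangle is congruent to the face $p_1p_3p_4$. Under this
congruence $P(c_1)$ corresponds to the orthogonal projection of $w/\Lambda$ to
$\nu_2^\perp$, and $\nu$ corresponds to $(\nu_1-G_{12}\nu_2)/\sqrt{1-G_{12}^2}$.
Therefore
$$
H(c_1)=\frac{1-G_{12}}{\Lambda\sqrt{1-G_{12}^2}} .
$$
The face $p_2p_3p_4$ gives the same value for $H(c_2)$, a contradiction.

So every minimizer is regular. By Lemma~\ref{variation}, a regular tetrahedron is
determined by its volume.
\end{proof}

\subsection{Proof of Theorem~\ref{orthant}}
Write $f_G(t)=F(t\one)$, to show the dependence on the Gram matrix. By
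\eqref{dict}, $f_G(0)$ and $f_G'(0)$ are fixed positive multiples of $V(T)$ and
$S(T)$. Put $\rho=-\cos\alpha$. The Gram matrix of $T^*$ is
$G^*=(1-\rho)I+\rho\one\one^T$. We know that $G\ne G^*$ and $f_G(0)=f_{G^*}(0)$,
and we must show that $f_G'(0)>f_{G^*}'(0)$.

In case (i) we have $f_{G^*}=\Phi^m$. The function $d$ from the proof of
Theorem~\ref{gauss} vanishes at $0$. So the inequality $d'+2ud>0$ gives
$d'(0)>0$, as required.

In case (ii), the hypothesis and \eqref{inr} give $\rho\,\one^TG^{-1}\one<1$.
Hence
$$
\Sigma=\frac{G-\rho\one\one^T}{1-\rho}
$$
is positive definite. It has unit diagonal, and $\Sigma\ne I$. We may write
$X=\sqrt{1-\rho}\,X'+\sqrt\rho\,Z_0\one$, where $X'$ has covariance matrix
$\Sigma$ and $Z_0$ is an independent standard normal variable. The same holds for
$G^*$, with $I$ in place of $\Sigma$. With $D=f_\Sigma-\Phi^m$ we obtain
$$
f_G(t)-f_{G^*}(t)=\sqrt{\frac{1-\rho}{2\pi\rho}}\int_{-\infty}^\infty
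D(s)\exp\Bigl(-\frac{(t-s\sqrt{1-\rho})^2}{2\rho}\Bigr)\,ds .
$$
This vanishes at $t=0$, so $D$ has a zero $s_0$. By Theorem~\ref{gauss}, $D(s)$
has the sign of $s-s_0$. The derivative at $t=0$ is a positive multiple of
$$
\int sD(s)\,e^{-(1-\rho)s^2/(2\rho)}\,ds
=\int(s-s_0)D(s)\,e^{-(1-\rho)s^2/(2\rho)}\,ds ,
$$
which is positive. \qed

\subsection{Proof of Theorem~\ref{exsph}}
Necessity is Theorem~\ref{ammnr}(i). For sufficiency we use the normalized areas
$s_k=S_k/\sigma_{n-1}$. Thus $s_k$ is the Gaussian measure of the cone over the
$k$-th facet, taken in its own hyperplane. We prove by induction on $m=n+1$ that
$s_1,\dots,s_m$ are attained at a simplex where the map from the normals to the
facet areas is a submersion. As in \cite[Proposition 5]{AMMNR}, we merge the two
smallest areas and pass to a suspension. The submersion property then lets us
remove the degeneracy.

{\bf 1.} For $m=3$ the claim holds, since the side lengths are coordinates on the
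space of triangles. Next let $m=4$, with all areas equal. The face areas of
regular tetrahedra fill the interval $(0,\pi)$, so one of them has the required
areas. If $\sum\beta_k\,dS_k=0$ there, Lemma~\ref{variation} gives
$\ip w{p_i+p_j}=0$ for all $i\ne j$. Then $w=0$ and $\beta=0$. So we have a
submersion.

{\bf 2.} In all other cases with $m\ge4$ we have $s_1+s_2<s_3+\dots+s_m$. So the
induction hypothesis applies to $s_1+s_2,s_3,\dots,s_m$. It yields normals
$\nu,\nu_3,\dots,\nu_m\in\R^{m-1}\subset\R^m$. Let $\eta=e_m+\tau\nu_3$, where
$e_m$ is the last unit basis vector and $\tau\in\R$. For $\eps>0$ consider the
simplex with the (not normalized) inner normals
$$
\nu+\eps\eta,\quad\nu-\eps\eta,\quad\nu_3,\ \dots,\ \nu_m .
$$
The hyperplane $\eta^\perp$ cuts it into the two simplices with the normals
$\nu\pm\eps\eta,\mp\eta,\nu_3,\dots,\nu_m$. These remain non-degenerate for
$\eps=0$. Hence the $m$ normalized facet areas extend smoothly through $\eps=0$,
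as functions of $\eps$, $\tau$ and $\nu,\nu_3,\dots,\nu_m$.

At $\eps=0$, the sum of the first two areas and each of the remaining areas are
those of the simplex in $\Sp^{n-1}$, whatever $\tau$ is. The second area is the
Gaussian integral of $\Phi(\tau\ip{\nu_3}z)$ over the cone of the facet with
normal $\nu$ in $\R^{m-1}$. It has a positive derivative in $\tau$, and it runs
through $(0,s_1+s_2)$. So for a suitable $\tau$ all areas have the prescribed
values, and the differential with respect to $(\tau,\nu,\nu_3,\dots,\nu_m)$ has
rank $m$. By the implicit function theorem, both properties hold at nearby
parameters for every small $\eps>0$. \qed

\section{Proofs for the hyperbolic case}

We use a law of cosines for hyperbolic tetrahedra. It appears in notes of
McConnell \cite{Mc}, and it can also be read from the relation between the face
holonomies in Haggard, Han and Riello \cite{HHR}. The sign of its last term
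matters to us, so we verify it directly. Put
$$
\Pi=\cos(S_2/2)\cos(S_3/2)\cos(S_4/2).
$$
Below, $(i,j,k)$ runs over the cyclic permutations of $(2,3,4)$.

\begin{lemma}\label{cosines}
Let $n_2,n_3,n_4$ be the inner unit normals, at the vertex $p_1$, of the three
faces of a hyperbolic tetrahedron that meet there. With $a_k=t_kn_k$ we have
$$
\frac{\cos(S_1/2)}\Pi
=1+\frac{t_2^2+t_3^2+t_4^2-|a_2+a_3+a_4|^2}2-|\det(a_2,a_3,a_4)| .
$$
\end{lemma}

\begin{proof}
Put $p_1$ at the centre of the Poincar\'e ball. Let the other vertices be
$x_2,x_3,x_4$, positively oriented. Write $g_k=\ip{x_i}{x_j}$, $r_k=|x_k|^2$ and
$N_k=(1-2g_k+r_ir_j)^{1/2}$. The usual formula for the area of a triangle in
terms of two sides and their angle reads
\begin{equation}\label{area}
t_k=\frac{|x_i\times x_j|}{1-g_k}.
\end{equation}
So $a_k=(x_i\times x_j)/(1-g_k)$ and $\cos(S_k/2)=(1-g_k)/N_k$.

Let $C_k$ be the hyperbolic cosine of half the distance of $x_i$ and $x_j$. Then
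$C_k^2=N_k^2/((1-r_i)(1-r_j))$. The area formula in terms of three sides,
$\cos(S_1/2)=(\sum C_k^2-1)/(2C_2C_3C_4)$, becomes
$$
N_2N_3N_4\cos(S_1/2)=1-\sum g_k+\sum g_kr_k-r_2r_3r_4 .
$$
The right side equals
$$
\prod(1-g_k)-\sum(1-g_k)(g_ig_j-g_kr_k)
-\Bigl(r_2r_3r_4+2g_2g_3g_4-\sum g_k^2r_k\Bigr).
$$
Here $g_ig_j-g_kr_k=\ip{x_j\times x_k}{x_k\times x_i}$. The last bracket is
$\det(x_2,x_3,x_4)^2$, which is the determinant of the three cross products.
Division by $\prod(1-g_k)$ gives
$$
\cos(S_1/2)/\Pi=1-\sum\ip{a_i}{a_j}-|\det(a_2,a_3,a_4)|,
$$
which is the assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{exhyp}}
{\bf 1.} In Lemma~\ref{cosines} the determinant is non-zero, and
$|a_2+a_3+a_4|\ge e$ by the triangle inequality. So \eqref{hypcond} is necessary.

{\bf 2.} Assume \eqref{hypcond}, and suppose first that $S_1<S_2+S_4-S_3$. Put
$$
\Psi(\delta)=\Pi\Bigl(1+\frac{t_2^2+t_3^2+t_4^2-(t_4-\delta)^2}2\Bigr),\qquad
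t_3-t_2\le\delta\le\min\{t_4,\,t_2+t_3\} .
$$
At the left end of this interval, $\Psi$ equals $\cos((S_2+S_4-S_3)/2)$. At the
right end it equals the right side of \eqref{hypcond}. So there are interior
points $\delta'<\delta''$ with
\begin{equation}\label{between}
\Psi(\delta')<\cos(S_1/2)<\Psi(\delta'').
\end{equation}

For $\delta\in[\delta',\delta'']$, the numbers $(d_2,d_3,d_4)=(t_2,t_3,\delta)$
are the sides of a non-degenerate Euclidean triangle. Hence, for small $\eps>0$,
there are three non-coplanar rays from the centre of the Poincar\'e ball such
that rays $i$ and $j$ form the angle $\eps d_k$. We look for points
$x_2,x_3,x_4$ on these rays for which the faces at the centre have the areas
$S_2,S_3,S_4$. By \eqref{area}, this means that
$$
-\log(|x_i||x_j|)=b_k,\quad\text{where}\quad
b_k=\log\Bigl(\cos\eps d_k+\frac{\sin\eps d_k}{t_k}\Bigr).
$$
The solution is $-2\log|x_k|=b_i+b_j-b_k$. We have
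$(b_2,b_3,b_4)=\eps\,(1,1,\delta/t_4)+O(\eps^2)$ and $0<\delta/t_4<1$. So all
three points lie inside the ball if $\eps$ is small, uniformly in $\delta$. We
obtain tetrahedra that depend continuously on $\delta\in[\delta',\delta'']$.

Their dihedral angles at the centre are the angles of the spherical triangle with
sides $\eps d_k$. As $\eps\to0$, the Gram matrix of $n_2,n_3,n_4$ therefore tends
to that of the unit normals of the Euclidean triangle with sides $d_k$. These
normals are coplanar and satisfy $\sum d_kn_k=0$. Thus $|a_2+a_3+a_4|\to
t_4-\delta$, and the determinant tends to $0$. By Lemma~\ref{cosines}, the cosine
of half the area of the fourth face tends to $\Psi(\delta)$. For a small fixed
$\eps$, \eqref{between} and the intermediate value theorem give a $\delta$ for
which this area is $S_1$.

{\bf 3.} In the remaining case we have $S_1=S_2$ and $S_3=S_4$. Let $A(b,\ell)$
be the area of the isosceles triangle with base $2b$ and legs $\ell$. It tends to
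$0$ as $b\to0$, and to $2\arcsin(\tanh b)$ as $\ell\to\infty$. Choose $b_0$, and
then $\ell$, so large that $A(b_0,\ell)>S_4$ and $\cosh\ell>\cosh^2b_0$. There are
$b,b'\in(0,b_0)$ with $A(b,\ell)=S_1$ and $A(b',\ell)=S_4$. Define $z>0$ by
$$
\cosh\ell=\cosh b\,\cosh b'\,\cosh z .
$$
Take a segment of length $z$. At its ends, centre two segments of lengths $2b$
and $2b'$ that are orthogonal to it and span with it two perpendicular planes.
Their convex hull is a tetrahedron whose other four edges have length $\ell$. Its
facet areas are $S_1,S_1,S_4,S_4$. \qed

\end{document}
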